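\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xs}{x^\star}
\newcommand{\fs}{f^\star}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}~~}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Argmin}{Argmin}
\DeclareMathOperator{\Rea}{Re}

\title{Geometry of Adaptive Restart and Its Exact Worst-Case Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

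\begin{abstract}
Adaptive restart is the standard remedy for the oscillations of Nesterov's method: the inertia is reset when the objective increases, when the step points uphill, or when the iterates slow down. It has been an open problem whether these rules keep the $O(1/k^2)$ rate on smooth convex problems, and whether they reach the accelerated linear rate on strongly convex ones. In this paper, we answer both questions in the negative and find the true rates, by studying the trajectory between two restarts. For all three rules, the worst-case error on convex problems is of exact order $k^{-3/2}$. For condition number $\kappa$, the speed rule needs $\Theta(\kappa^{2/3})$ iterations per digit of accuracy in the worst case. The function and gradient rules need $\Theta(\kappa)$, as gradient descent does. The lower bounds come from two trajectories: a broken line, on which the rules restart too often, and a planar logarithmic spiral, on which two of them never restart.
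\end{abstract}

\section{Introduction}

Inertia is the most common way to speed up gradient methods in imaging, statistics and machine learning. Its best amount depends on the strong convexity of the problem, which is rarely known, and too much of it makes the iterates oscillate. In practice one therefore lets the inertia grow and resets it when a cheap test signals trouble. These tests work very well, but they have remained heuristics.

We consider the problem $\fs=\min_{x\in\R^n}f(x)$ under the following assumptions.
\begin{enumerate}[label=(\textbf{A.\arabic*}),leftmargin=4em]
\item\label{A1} $f$ is convex and differentiable, and $\nabla f$ is $L$-Lipschitz continuous.
\item\label{A2} $\Argmin f\neq\emptyset$.
\end{enumerate}
When $f$ is also $\mu$-strongly convex, we write $\kappa=L/\mu$.

\subsection{Restart of inertial methods}

Let $t_1=1$ and $a_\ell=(t_\ell-1)/t_{\ell+1}$, with either of the two usual choices \cite{Nes83,BT,CD}
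\begin{equation}\label{eq:t}
t_{\ell+1}=\tfrac12\Big(1+\sqrt{1+4t_\ell^2}\Big)\qquad\text{or}\qquad t_\ell=\tfrac{\ell+1}{2}.
\end{equation}
All results of this paper hold for both choices. The method is the following.

\begin{center}
\fbox{\begin{minipage}{0.93\linewidth}
\textbf{Algorithm 1:} Nesterov's method with adaptive restart\\[2pt]
\textbf{Initial:} $y_0=x_0\in\R^n$ and $\ell=0$.\\
\textbf{Repeat} for $k=1,2,\dots$
\begin{itemize}[itemsep=0pt,topsep=2pt]
\item Increase $\ell$ by one and let $x_k=y_{k-1}-\frac1L\nabla f(y_{k-1})$.
\item If the restart test holds, let $y_k=x_k$ and reset $\ell=0$.
\item Otherwise let $y_k=x_k+a_\ell(x_k-x_{k-1})$.
\end{itemize}
\end{minipage}}
\end{center}

The \emph{function} and \emph{gradient} tests of O'Donoghue and Cand\`es \cite{OC}, and the \emph{speed} test of Su, Boyd and Cand\`es \cite{SBC}, read
\begin{align}
&f(x_k)>f(x_{k-1}),\tag{F}\label{F}\\
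&\ip{\nabla f(y_{k-1})}{x_k-x_{k-1}}>0,\tag{G}\label{G}\\
&\ell\ge3\quad\text{and}\quad\norm{x_k-x_{k-1}}<\norm{x_{k-1}-x_{k-2}}.\tag{S}\label{S}
\end{align}
We carry out the reset as in \cite{OC} for all three tests. The condition $\ell\geq 3$ is needed because the first two steps after a restart are plain gradient steps.

Without restart, $f(x_k)-\fs=O(1/k^2)$. With a restart every $\Theta(\sqrt\kappa)$ steps, which requires knowing $\kappa$, each digit of accuracy costs $O(\sqrt\kappa)$ iterations. The tests were proposed in order to obtain the second rate without this knowledge, and experiments support them. This leaves two questions.
\begin{itemize}
\item Does Algorithm 1 keep the rate $O(1/k^2)$ on convex problems?
\item Does it need only $O(\sqrt\kappa)$ iterations per digit on strongly convex problems?
\end{itemize}

\subsection{Main contributions}

Our lower bounds echo the idea of Poon and Liang \cite{PL} that the effect of inertia is decided by the trajectory of the iterates. After the active manifold is identified, the iteration is locally linear. A real leading eigenvalue then gives a straight line, along which inertia helps, and a complex one gives a spiral, along which it may not. Nesterov's method and its restarts are not analyzed in \cite{PL}. We regard a restart test as a test of straightness, and ask what it can detect. Table \ref{tab} collects the answers.

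\begin{table}[h]
\centering
\caption{Worst-case behavior, up to absolute constants. The first row is classical.}\label{tab}
\medskip
\begin{tabular}{|l|c|c|}
\hline
 & Convex: error & Strongly convex: iterations per digit\\
\hline
Optimal methods & $k^{-2}$ & $\kappa^{1/2}$\\
Test \eqref{F} or \eqref{G} & $k^{-3/2}$ & $\kappa$\\
Test \eqref{S} & $k^{-3/2}$ & $\kappa^{2/3}$\\
\hline
\end{tabular}
\end{table}

\paragraph{Failure along a broken line}
We construct a separable function on which the trajectory is straight, except when one coordinate reaches its minimum. This small corner triggers all three tests and discards the inertia of all other coordinates. It gives the lower bounds $k^{-3/2}$ and $\kappa^{2/3}$ (Theorem \ref{thm:line} and Corollary \ref{cor:line}).

\paragraph{Failure along a spiral}
We construct a strongly convex function on $\R^2$ on which the trajectory is a spiral and neither \eqref{F} nor \eqref{G} ever holds. The error decays with ratio $1-1/\kappa$, which is slower than gradient descent (Theorem \ref{thm:spiral}).

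\paragraph{Matching guarantees}
We show that each restart costs a definite amount of a potential that measures the descent still available (Theorem \ref{thm:cycle}). This limits the time that can be spent between frequent restarts. It yields the rate $O(k^{-3/2})$ for all three tests (Theorem \ref{thm:convex}), and $O(\kappa^{2/3})$ iterations per digit for the speed test (Theorem \ref{thm:strong}).

\subsection{Related work}

The analysis in \cite{OC} is a heuristic one for quadratics. Giselsson and Boyd \cite{GB} obtain $O(1/k^2)$ for a modified restart. For the original gradient test, Moursi, Pavlovic and Vavasis \cite{MPV} prove $O(1/k^2)$ in dimension one. Corollary \ref{cor:line} shows that no such bound holds uniformly in the dimension, even for separable functions. We know of no earlier dimension-free guarantee for Algorithm 1 that improves on the $O(1/k)$ rate of gradient descent.

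Under strong convexity, linear convergence is proved in \cite{SBC} for the speed test in continuous time, and by Bao, Chen, Li and Shen \cite{BCLS} for the gradient test. Neither rate is the accelerated one, and to our knowledge no lower bound was available to show that this is unavoidable. Accelerated rates are known for other restart schemes, which estimate the growth constant, search over restart periods or run several copies of the method \cite{Nes13,FQ,RA,RG}. Our negative results do not concern these schemes. Results of a similar nature are known for the heavy-ball method, where acceleration is prevented by cycles \cite{GTD,FHDA}.

Some of our tools are borrowed. Viewing a gradient step as a proximal step is classical \cite{BC}, and turns Nesterov's method into an accelerated proximal point algorithm of the kind studied in \cite{Gul}. Potentials weighted by the inverse of the remaining time appear in methods that minimize the gradient norm \cite{KF,LPR}. Complex solutions with monotone modulus are known for second-order differential equations \cite{Har}, and our spiral is a discrete relative of them.

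\paragraph{Paper organization}
Section \ref{sec:bg} contains the background. In Section \ref{sec:cycle} we study the trajectory between two restarts. The two examples are presented in Section \ref{sec:fail}, and the guarantees in Section \ref{sec:acc}. All proofs are given in the appendix.

\section{Mathematical background}\label{sec:bg}

Dividing $f$ by $L$ does not change the iterates, so we take $L=1$ except in the statements of the rates. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.

\subsection{Moreau envelope}

Under \ref{A1} with $L=1$, there is a proper, convex and lower semi-continuous $\varphi$ such that
\[
f(y)=\min_x\ \varphi(x)+\tfrac12\norm{x-y}^2,\qquad y-\nabla f(y)=\prox_\varphi(y);
\]
see \cite[Theorem 18.15]{BC}. We have $f\le\varphi$, and the two functions have the same minimizers and the same minimal value. It is therefore enough to bound $\Delta(x)=\varphi(x)-\fs$. For $x\in\dom\varphi$ and $\lambda>0$, define the \emph{descent available within the horizon $\lambda$} by
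\[
\Psi(x,\lambda)=\max_z\ \varphi(x)-\varphi(z)-\tfrac1{2\lambda}\norm{x-z}^2 .
\]
The maximum is attained at $z=\prox_{\lambda\varphi}(x)$, and we put $p(x,\lambda)=(x-z)/\lambda\in\partial\varphi(z)$.

\begin{lemma}\label{lem:psi}
Let $x,x'\in\dom\varphi$ and $0<s<\lambda$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Psi(x,\lambda)$ is non-decreasing in $\lambda$, and $\Psi(x,\lambda)/\lambda$ is non-increasing.
\item $\Psi(x,\lambda)\ge\frac\lambda2\norm{p(x,\lambda)}^2$ and $\Delta(x)-\Psi(x,\lambda)\le\norm{p(x,\lambda)}\dist(x,\Argmin f)$.
\item $\Psi(x,\lambda)\ge\Psi(x',\lambda-s)+\varphi(x)-\varphi(x')-\frac1{2s}\norm{x-x'}^2$.
\end{enumerate}
\end{lemma}

\subsection{Cycles and effective time}

A \emph{cycle} consists of the steps from the start, or from a restart, to the next restart. Within a cycle we number the iterates from $0$ and write
\[
d_k=x_{k-1}-x_k,\qquad G_k=\nabla f(y_{k-1})\in\partial\varphi(x_k),\qquad\text{so that}\qquad d_k=a_{k-1}d_{k-1}+G_k ,
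\]
where $a_0=a_1=0$. Let
\[
\delta_1=1,\qquad\delta_{k+1}=1+a_k\delta_k,\qquad b_k=\delta_k-1,\qquad u_k=\delta_1+\dots+\delta_k,\qquad u_0=0 .
\]
On an affine function with gradient $g$ we have $x_k=x_0-u_kg$. For this reason we call $u_k$ the \emph{effective time}.

\begin{lemma}\label{lem:par}
For both choices in \eqref{eq:t}, the following hold.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\delta_2=1$, and $\frac15\le\delta_{k+1}-\delta_k\le\frac14+\frac1{16\delta_k}$ for $k\ge2$. In particular $k/5\le\delta_k\le k$ and $k^2/10\le u_k\le5\delta_k^2$.
\item $\delta_{k+1}b_{k+1}-\delta_kb_k\le\delta_k/2$ and $u_k\ge2\delta_k^2-\frac43\delta_k$ for $k\ge1$.
\item $k(1-a_k)\to3$, $k^2(a_k-a_{k-1})\to3$ and $\delta_k/k\to1/4$.
\end{enumerate}
\end{lemma}

The first two estimates below are standard.

\begin{lemma}\label{lem:basic}
Let $\xs\in\Argmin f$.
\begin{enumerate}[label={\rm(\roman*)}]
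\item Let $E_k=\Delta(x_k)+\frac12\norm{d_k}^2$, and let $a\in[0,1]$ be the inertial parameter used to form $y_{k-1}$, with $a=0$ at a restart. Then $E_1=f(x_0)-\fs$ and, for $k\geq 2$,
\[
E_k\le E_{k-1}-\tfrac12(1-a^2)\norm{d_{k-1}}^2-\tfrac12\norm{G_k}^2 .
\]
In particular, $\Delta$ never exceeds its value at an earlier restart point.
\item Within a cycle, let $z_k=x_{k-1}-t_kd_k$. Then $H_k=2t_k^2\Delta(x_k)+\norm{z_k-\xs}^2$ is non-increasing, and $H_1\le\norm{x_0-\xs}^2$. Hence
\[
\norm{x_k-\xs}\le\norm{x_0-\xs}\qquad\text{and}\qquad\Delta(x_k)\le2\norm{x_0-\xs}^2/k^2 .
\]
\item Each of \eqref{F} and \eqref{G} implies \eqref{S}.
\end{enumerate}
\end{lemma}

\section{Trajectory of a restart cycle}\label{sec:cycle}

Consider a cycle $x_0,\dots,x_\tau$. Its velocity with respect to the effective time is $v_k=d_k/\delta_k$, and
\begin{equation}\label{eq:v}
G_k=v_k+b_k(v_k-v_{k-1}).
\end{equation}
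When $\varphi$ is affine along the cycle, $v_k$ is constant, the trajectory is straight, and no test holds. To measure the departure from this case, we fix a target ahead of the cycle and compare $v_k$ with the velocity of the straight motion from $x_k$ to that target. The difference is dissipated during the cycle, and it cannot be small when \eqref{S} holds. Define
\[
s=u_\tau,\qquad P=\varphi(x_0)-\varphi(x_\tau)-\tfrac1{2s}\norm{x_0-x_\tau}^2,\qquad\vartheta(\eta)=\tfrac43(1-\eta^{-2}).
\]

\begin{theorem}[Cost of a restart]\label{thm:cycle}
Suppose that $x_0\in\dom\varphi$ and that \eqref{S} holds at step $\tau$. Let $\eta\in[1,2]$, $\lambda=(1+\eta)s$ and $\theta\in[0,\vartheta(\eta)]$. Then
\begin{equation}\label{eq:cycle}
(1-\theta)\Psi(x_0,\lambda)+\theta P\ \ge\ \Big(\frac{\lambda}{\lambda-s}-\theta\Big)\Psi(x_\tau,\lambda-s)+c\sqrt s\,\norm{p(x_\tau,\lambda-s)}^2 .
\end{equation}
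\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Without its last term, \eqref{eq:cycle} is an equality for affine $\varphi$. This exactness is needed, since the last term is smaller than the others by a factor of order $\tau$.
\item For $\theta=0$ and $\eta=1$, the theorem says that the squared slope ahead of the iterate, measured by $\Psi(x,\lambda)/\lambda$, drops by at least a multiple of $\norm{p}^2/\tau$ at the restart.
\item For $\theta=1$ and $\eta=2$, it gives
\begin{equation}\label{eq:desc}
\Delta(x_0)-\Delta(x_\tau)\ge P\ge\tfrac12\Psi(x_\tau,2s).
\end{equation}
\end{itemize}
\end{remark}

\section{The failure of adaptive restart}\label{sec:fail}

\subsection{Broken-line trajectory}

Let $N$ coordinates slide towards their minimizers with slope one. After $\tau$ steps each has speed of order $\tau$, and together they lower the objective by about $N\tau$ per step. If one of them now overshoots its minimizer, it raises the objective by about $\tau^2$. A single coordinate can thus force a restart when $N$ is a small multiple of $\tau$, and only a fraction $1/N$ of the squared gradient is lost. The construction repeats this every $\tau\approx\kappa^{1/3}$ steps.

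\begin{theorem}\label{thm:line}
There is an absolute constant $\kappa_0$ with the following property. For all $\kappa=L/\mu\ge\kappa_0$ and $K\ge1$, there are a separable $\mu$-strongly convex function $f$ satisfying \ref{A1}, in dimension at most $2+CK\kappa^{-1/3}$, and a point $x_0\ne\xs$ such that Algorithm 1 with any of the tests \eqref{F}, \eqref{G}, \eqref{S} satisfies
\[
f(x_K)-\fs\ge c\,e^{-CK/\kappa^{2/3}}\max\big\{f(x_0)-\fs,\ \mu\norm{x_0-\xs}^2\big\}.
\]
\end{theorem}

Taking $\kappa=\max\{\kappa_0,K^{3/2}\}$ gives the following.

\begin{corollary}\label{cor:line}
For every $K\ge1$ there are a separable $f$ satisfying \ref{A1}--\ref{A2}, in dimension $O(\sqrt K)$, and $x_0\neq\xs$ such that, with any of the three tests, $f(x_K)-\fs\ge cL\norm{x_0-\xs}^2K^{-3/2}$.
\end{corollary}

\begin{remark}
Without restart, the error on this function is $O(L\norm{x_0-\xs}^2K^{-2})$. Hence the restarts make the method slower by a factor of order $\sqrt K$.
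\end{remark}

\subsection{Logarithmic spiral trajectory}

Suppose that $f=\frac\mu2\norm{\cdot}^2$ near the solution and that no restart occurs. As $a_k\to1$, the eigenvalues of the linear iteration tend to $\cos(\omega)e^{\pm i\omega}$, where $\sin^2\omega=\mu/L$. These are the eigenvalues of the logarithmic spiral in \cite[Section 4.3]{PL}, on which each displacement is orthogonal to the direction of the solution. This orthogonality is exactly the boundary of test \eqref{G}. We show that a trajectory starting at rest can approach the spiral without ever crossing that boundary.

\begin{theorem}\label{thm:spiral}
For all sufficiently large $\kappa=L/\mu$, there are a $\mu$-strongly convex function $f$ on $\R^2$ satisfying \ref{A1} and a point $x_0$ such that neither \eqref{F} nor \eqref{G} holds at any step of Algorithm 1, and
\[
\lim_{k\to\infty}\frac{f(x_{k+1})-\fs}{f(x_k)-\fs}=1-\frac1\kappa .
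\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item Gradient descent with step-size $1/L$ has error $O((1-1/\kappa)^{2k})$. On this example the restarted method asymptotically needs at least twice as many iterations.
\item The function has only two quadratic pieces. The second piece is used in the first two steps only, to give the trajectory its angular momentum.
\item The speed test does detect this spiral, since the steps become shorter along it.
\end{itemize}
\end{remark}

\section{Acceleration guarantees of adaptive restart}\label{sec:acc}

By Lemma \ref{lem:basic}(iii), we can treat the three tests together. Throughout this section we assume that restarts occur only at steps where \eqref{S} holds.

\subsection{Counting the iterations}

A cycle of $\tau$ steps gains effective time of order $\tau^2$, and its restart reduces the squared slope by a fraction of order $1/\tau$. If all cycles had the same length, the slope would halve after $O(\tau^2)$ steps and effective time $O(\tau^3)$. This explains the exponent $3/2$.

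The difficulty is that the lengths vary. A long cycle may end at a steep point and so pay for many short cycles. We handle this by applying Theorem \ref{thm:cycle} to a weighted sum over many horizons, whose weights are updated after each cycle.

\begin{proposition}\label{prop:count}
Consider $J$ consecutive cycles, where cycle $j\in\{0,\dots,J-1\}$ leads from $x^j\in\dom\varphi$ to $x^{j+1}$ in $\tau_j$ steps. Let $s_j=u_{\tau_j}$ and $S=\sum_js_j$. Suppose that $\norm{p(x^{j+1},m)}^2\ge\Gamma>0$ for all $j$ and all $m\in[s_j,2s_j]$. Then
\[
\sum_j\tau_j\le C\Big(\frac{\Delta(x^0)\,S}{\Gamma}\Big)^{1/3}+C\sqrt S .
\]
\end{proposition}

\subsection{Convergence rates}

\begin{theorem}[Convex problems]\label{thm:convex}
Under \ref{A1}--\ref{A2}, Algorithm 1 with any of the three tests satisfies
\[
f(x_k)-\fs\le\frac{C\,L\dist(x_0,\Argmin f)^2}{k^{3/2}}\qquad\text{for all }k\ge1 .
\]
\end{theorem}

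\begin{theorem}[Strongly convex problems]\label{thm:strong}
Suppose moreover that $f$ is $\mu$-strongly convex.
\begin{enumerate}[label={\rm(\roman*)}]
\item With test \eqref{S}, we have $f(x_k)-\fs\le Ce^{-ck/\kappa^{2/3}}(f(x_0)-\fs)$.
\item With any test, we have $f(x_k)-\fs\le Ce^{-ck/\kappa}(f(x_0)-\fs)$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item The constants are independent of the dimension. Theorem \ref{thm:convex} is sharp by Corollary \ref{cor:line}, and Theorem \ref{thm:strong}(i) is sharp by Theorem \ref{thm:line}. For \eqref{F} and \eqref{G}, Theorem \ref{thm:strong}(ii) is sharp by Theorem \ref{thm:spiral}.
\item Part (ii) is close to the results of \cite{BCLS}. We include a short proof to complete Table \ref{tab}.
\end{itemize}
\end{remark}

\section{Conclusions}

We determined the worst-case rates of Nesterov's method under the three standard restart tests. None of the tests is optimal: all three can be set off by small corners of a nearly straight trajectory, and two of them can miss a spiral. All three still improve on gradient descent for convex problems, and the speed test does so for strongly convex ones as well. The lower bounds apply to composite problems as a special case. The upper bounds are proved here for smooth problems only, and the exact rates for convex problems in a fixed dimension remain open.

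\appendix

\section{Proofs of Section \ref{sec:bg}}

\begin{proof}[Proof of Lemma \ref{lem:psi}]
(i) The first claim is immediate. For the second, let $\lambda'<\lambda$ and replace $z$ by $x+\frac{\lambda'}{\lambda}(z-x)$. Convexity gives $\Psi(x,\lambda')\ge\frac{\lambda'}\lambda\Psi(x,\lambda)$.

(ii) Write $p=p(x,\lambda)$. Since $p\in\partial\varphi(z)$, we have $\varphi(x)-\varphi(z)\ge\lambda\norm p^2$, which gives the first bound. For a minimizer $\xs$,
\[
\Delta(x)-\Psi(x,\lambda)=\varphi(z)-\fs+\tfrac\lambda2\norm p^2\le\ip p{z-\xs}+\tfrac\lambda2\norm p^2\le\ip p{x-\xs}.
\]

(iii) Use $\frac1\lambda\norm{x-z}^2\le\frac1s\norm{x-x'}^2+\frac1{\lambda-s}\norm{x'-z}^2$ and maximize over $z$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:par}]
(i) For $t_k=(k+1)/2$ we have $\delta_k=(k+2)/4$ when $k\ge2$, and the claim follows. For the other choice, $t_{k+1}^2-t_{k+1}=t_k^2$ gives
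\begin{equation}\label{eq:D}
D_k:=t_{k+1}-t_k=\frac12+\frac{D_k}{2(t_k+t_{k+1})}=\Big(2-\frac1{t_k+t_{k+1}}\Big)^{-1}.
\end{equation}
So $D_k$ decreases from $D_1<0.62$ to $1/2$. Write $\delta_k=t_k/2+c_k$. Substitution in $\delta_{k+1}=1+a_k\delta_k$ gives
\[
c_{k+1}=a_kc_k+(1-a_k)\chi_k,\qquad\chi_k=\frac{D_k}{2(1+D_k)}\in[\tfrac16,\tfrac15].
\]
Since $\chi_k$ decreases and $c_2=\chi_1$, induction shows that $\chi_k\le c_{k+1}\le c_k\le\frac15$ for $k\ge2$. Thus
\[
\tfrac14-\tfrac1{30}\le\delta_{k+1}-\delta_k\le D_k/2 .
\]
As $t_k+t_{k+1}\ge4\delta_k-\frac45\ge3\delta_k$, equation \eqref{eq:D} gives $D_k/2\le\frac14+\frac1{16\delta_k}$. The remaining bounds follow by summation and from $u_k\le k\delta_k$.

(ii) Let $\delta=\delta_k$ and $\varepsilon=\delta_{k+1}-\delta_k$, so that $0\le\varepsilon\le\frac14+\frac1{16\delta}\le\frac5{16}$. Then
\[
\delta_{k+1}b_{k+1}-\delta_kb_k=\varepsilon(2\delta-1+\varepsilon)\le(\tfrac14+\tfrac1{16\delta})(2\delta-\tfrac{11}{16})\le\tfrac\delta2 .
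\]
The bound on $u_k$ holds for $k=1$. It passes from $k$ to $k+1$ if $\varepsilon(4\delta+2\varepsilon-\frac73)\le\delta$, and the left side is at most $(\frac14+\frac1{16\delta})(4\delta-1)\le\delta$.

(iii) For both choices $t_k/k\to\frac12$, $D_k\to\frac12$ and $D_{k-1}-D_k=O(k^{-2})$. The claims follow from $1-a_k=(1+D_k)/t_{k+1}$ and from (i), where $\delta_k-t_k/2$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
(i) The value of $E_1$ follows from $x_1=\prox_\varphi(x_0)$. Next, $\Delta(x_k)\le\Delta(x_{k-1})-\ip{G_k}{d_k}$ and $d_k-G_k=ad_{k-1}$. Hence $E_k\le\Delta(x_{k-1})+\frac{a^2}2\norm{d_{k-1}}^2-\frac12\norm{G_k}^2$.

(ii) With $z_0=x_0$ we have $z_k=z_{k-1}-t_kG_k$, so
\[
\norm{z_k-\xs}^2\le\norm{z_{k-1}-\xs}^2-2t_k\ip{G_k}{z_k-\xs}.
\]
Since $z_k-\xs=(x_k-\xs)-(t_k-1)d_k$, convexity gives $\ip{G_k}{z_k-\xs}\ge t_k\Delta(x_k)-(t_k-1)\Delta(x_{k-1})$, where the last term is absent for $k=1$. Now use $t_k^2-t_k\le t_{k-1}^2$. The consequences hold because $t_k\ge k/2$ and $x_k$ is a convex combination of $x_{k-1}$ and $z_k$.

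(iii) Smoothness and convexity give $f(x_k)-f(x_{k-1})\le\frac12\norm{G_k}^2-\ip{G_k}{d_k}$. So each of \eqref{F} and \eqref{G} implies
\[
0<\norm{G_k}^2-2\ip{G_k}{d_k}=a_{k-1}^2\norm{d_{k-1}}^2-\norm{d_k}^2 .
\]
This forces $a_{k-1}>0$, that is $k\ge3$, and $\norm{d_k}<\norm{d_{k-1}}$.
\end{proof}

\section{Proofs of Section \ref{sec:cycle}}

\begin{proof}[Proof of Theorem \ref{thm:cycle}]
The proof has four parts.

\step{Comparison with straight motion}
Let $m_k=\lambda-u_k\in[s,3s]$ and $z=\prox_{m_\tau\varphi}(x_\tau)$. Define
\[
p_k=\frac{x_k-z}{m_k},\qquad W_k=\frac{\varphi(x_k)-\varphi(z)}{m_k}-\frac12\norm{p_k}^2,\qquad\xi_k=\frac{v_k-p_k}{m_{k-1}} .
\]
Then $p:=p_\tau=p(x_\tau,\lambda-s)$, and
\begin{equation}\label{eq:Wends}
\lambda W_0\le\Psi(x_0,\lambda),\qquad m_\tau W_\tau=\Psi(x_\tau,\lambda-s).
\end{equation}
From $m_{k-1}p_{k-1}=m_kp_k+\delta_kv_k$ we get
\begin{gather}
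p_{k-1}-p_k=\delta_k\xi_k,\qquad v_k-v_{k-1}=m_k\xi_k-m_{k-2}\xi_{k-1},\label{eq:id1}\\
m_{k-1}\norm{p_{k-1}}^2=m_k\norm{p_k}^2+\delta_k\norm{v_k}^2-\delta_km_km_{k-1}\norm{\xi_k}^2 .\label{eq:id2}
\end{gather}
The second identity in \eqref{eq:id1} is for $k\ge2$. Below, terms with the factor $b_1=0$ are omitted.

\step{Dissipation along the cycle}
Since $G_k\in\partial\varphi(x_k)$,
\[
\varphi(x_k)-\varphi(x_{k-1})\le-\delta_k\ip{G_k}{v_k},\qquad\varphi(x_k)-\varphi(z)\le m_k\ip{G_k}{p_k}.
\]
Add these with the weights $1/m_{k-1}$ and $\delta_k/(m_km_{k-1})$. By \eqref{eq:id1} and \eqref{eq:v},
\begin{align*}
W_{k-1}-W_k&\ge\delta_k\ip{G_k-p_k}{\xi_k}-\tfrac12\delta_k^2\norm{\xi_k}^2\\
&=\delta_k\big(m_{k-1}-\tfrac12\delta_k+b_km_k\big)\norm{\xi_k}^2-\delta_kb_km_{k-2}\ip{\xi_k}{\xi_{k-1}} .
\end{align*}
Write $2\ip{\xi_k}{\xi_{k-1}}=\norm{\xi_k}^2+\norm{\xi_{k-1}}^2-\norm{\xi_k-\xi_{k-1}}^2$, sum over $k$, and keep the squared difference only for $k=\tau$. This gives
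\begin{equation}\label{eq:sum}
W_0-W_\tau\ge\sum_{k=1}^\tau C_k\norm{\xi_k}^2+Q,
\end{equation}
where
\begin{align*}
C_k&=\delta_k\big(m_{k-1}-\tfrac12\delta_k+b_km_k\big)-\tfrac12\delta_kb_km_{k-2}-\tfrac12\delta_{k+1}b_{k+1}m_{k-1},\\
Q&=\tfrac12\delta_{\tau+1}b_{\tau+1}m_{\tau-1}\norm{\xi_\tau}^2+\tfrac12\delta_\tau b_\tau m_{\tau-2}\norm{\xi_\tau-\xi_{\tau-1}}^2 .
\end{align*}
We have $m_k=m_{k-1}-\delta_k$ and $m_{k-2}\le m_{k-1}+\delta_k$. So Lemma \ref{lem:par}(ii) yields
\[
C_k\ge\tfrac34\delta_km_{k-1}-\delta_k\big(\tfrac32\delta_k^2-\delta_k\big)\ge\tfrac34\delta_k(m_{k-1}-u_k).
\]
Moreover $\lambda(m_{k-1}-u_k)=m_{k-1}m_k-u_{k-1}u_k$, and $u_k\le m_k/\eta$ for all $k\le\tau$. Therefore
\begin{equation}\label{eq:Ck}
\lambda C_k\ge\tfrac34(1-\eta^{-2})\,\delta_km_km_{k-1}\ge\tfrac\theta2\,\delta_km_km_{k-1}.
\end{equation}

\step{The term $P$}
By the Cauchy--Schwarz inequality, $\norm{x_0-x_\tau}^2\le s\sum_k\delta_k\norm{v_k}^2$. Summing \eqref{eq:id2} then gives
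\[
P\ge\lambda W_0-m_\tau W_\tau-\tfrac12\sum_k\delta_km_km_{k-1}\norm{\xi_k}^2 .
\]
Note that $\theta\le\vartheta(2)=1$. Together with \eqref{eq:Wends}, \eqref{eq:sum} and \eqref{eq:Ck}, we obtain
\[
(1-\theta)\Psi(x_0,\lambda)+\theta P\ge\Big(\frac\lambda{m_\tau}-\theta\Big)\Psi(x_\tau,\lambda-s)+\lambda Q .
\]

\step{Use of the restart test}
It remains to show that $\lambda Q\ge c\sqrt s\norm p^2$. Write $\delta=\delta_\tau$ and $b=b_\tau$. Since $\tau\ge3$, we have $\delta\ge\frac65$ and $b\ge\delta/6$. Let $e_k=v_k-p_k$ and $A^2=\norm{e_\tau}^2+\norm{e_{\tau-1}}^2$. Then
\[
A^2\le9s^2\big(\norm{\xi_\tau}^2+\norm{\xi_{\tau-1}}^2\big)\le27s^2\big(\norm{\xi_\tau}^2+\norm{\xi_\tau-\xi_{\tau-1}}^2\big),
\]
so that $\lambda Q\ge\delta bA^2/27$.

Let $w=v_\tau-v_{\tau-1}$. By \eqref{eq:id1}, $\norm w\le2A$. Since $G_\tau\in\partial\varphi(x_\tau)$, $p\in\partial\varphi(z)$ and $x_\tau-z=m_\tau p$, monotonicity and \eqref{eq:v} give
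\[
0\le\ip{G_\tau-p}p=\ip{e_\tau}p+b\ip wp .
\]
Hence
\[
\norm{v_{\tau-1}}^2-\norm{v_\tau}^2=-2\ip wp-2\ip w{e_\tau}+\norm w^2\le\frac{12A\norm p}\delta+8A^2 .
\]
On the other hand, \eqref{S} and $\delta_{\tau-1}\le\delta-\frac15$ imply $\norm{v_{\tau-1}}^2-\norm{v_\tau}^2\ge\frac2{5\delta}\norm{v_\tau}^2$.

If $A<\norm p/(150\sqrt\delta)$, then $\norm{v_\tau}\ge0.99\norm p>0$, and the two bounds give $0.39\norm p^2\le0.09\norm p^2$, which is impossible. Thus $\lambda Q\ge cb\norm p^2$. Finally, $b\ge c\sqrt s$ by Lemma \ref{lem:par}(i).
\end{proof}

\section{Proofs of Section \ref{sec:fail}}

In this section $L=1$ and $q=1-\mu$.

\subsection{Broken-line trajectory}

\begin{proof}[Proof of Theorem \ref{thm:line}]
Let $\tau=\lfloor(\kappa/5)^{1/3}\rfloor$ and $\delta=\delta_\tau$. Choose $\kappa_0$ so that $\tau\ge200$. Then $\delta\ge40$ and $\mu u_\tau\le\frac1{5\delta}$, because $u_\tau\delta\le\tau^3$.

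\step{A free coordinate}
Let $\pi_0=1,\pi_1,\dots,\pi_\tau$ be the iterates without restart for the function $\frac\mu2w^2$ on $\R$. Put $e_k=\pi_{k-1}-\pi_k$ and $\varpi=\pi_\tau$. The extrapolated points are $y_{k-1}=\pi_k/q$, and $e_k=a_{k-1}e_{k-1}+\mu y_{k-1}$. Induction gives $0<y_{k-1}\le1$, $0<e_k\le\mu\delta_k$ and $\pi_k\ge1-\mu u_k$. Since $y_{k-1}\ge\varpi$, it follows that
\[
\varpi\ge1-\tfrac1{5\delta},\qquad\mu\varpi\delta_k\le e_k\le\mu\delta_k .
\]
For $3\le k\le\tau$ this yields
\begin{equation}\label{eq:speedup}
e_k\ge\mu(\delta_k-\tfrac15)\ge\mu\delta_{k-1}\ge e_{k-1}.
\end{equation}

\step{A coordinate that overshoots}
Let $\beta=\pi_{\tau-1}$, $w^\star=q\beta$ and $\rho=(q^2\beta-\varpi)/(1+q)$. Then $\rho\ge(e_\tau-2\mu)/2\ge\mu(\delta/4-1)$. Define $h$ by $h(w)=\frac\mu2w^2$ for $w\ge\beta$ and
\[
h'(w)=\begin{cases}w-w^\star,&w^\star-\rho\le w\le\beta,\\-\rho+\mu(w-w^\star+\rho),&w\le w^\star-\rho.\end{cases}
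\]
The derivative is continuous with slopes $\mu$ and $1$. The minimizer is $w^\star$, and $h(w^\star)=\frac12\mu(1-\mu)\beta^2\ge0$.

Started from $1$, the iterates for $h$ equal $\pi_k$ for $k\le\tau-1$. The next extrapolated point is $y=\varpi/q=w^\star-\rho-\rho/q$, where $h'(y)=-\rho/q$. So the next iterate is $w=w^\star-\rho$, and
\begin{equation}\label{eq:hit}
h(w)-h(\beta)\ge\tfrac12(\rho^2-\mu^2),\qquad h'(y)(w-\beta)\ge\rho^2 .
\end{equation}
For a free coordinate, both of the corresponding quantities are at least $-\mu e_\tau\ge-\mu^2\delta$. After a restart at $w$, the next iterate is $w^\star$. As $a_1=0$, so are all later ones.

\step{The function}
Let $N=\delta/64$ and $I=\lceil K/\tau\rceil$. Define $\alpha_i>0$ by $\alpha_i^2=(\frac N{N+1})^i$ for $0\le i\le I$ and $\alpha_{I+1}^2=N\alpha_I^2$. Then $\sum_{l>i}\alpha_l^2=N\alpha_i^2$ for $0\le i\le I$. With $A_i=\alpha_i\varpi^{i-1}$, let
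\[
f(w_1,\dots,w_{I+1})=\sum_{i=1}^IA_i^2\,h(w_i/A_i)+\frac\mu2w_{I+1}^2,\qquad x_0=(\alpha_1,\dots,\alpha_{I+1}).
\]
We claim that the first $I$ cycles have exactly $\tau$ steps, and that coordinate $l\ge i$ starts cycle $i$ at $\alpha_l\varpi^{i-1}$. Suppose that this holds up to the start of cycle $i$. During this cycle:
\begin{itemize}
\item Coordinates $l<i$ are at their minimizers from step $1$ on.
\item Coordinates $l>i$ move as free coordinates, since they and their extrapolated points stay above $\alpha_l\varpi^i$, which is at least $A_l\beta$ when $l\le I$.
\item Coordinate $i$ moves as a free coordinate up to step $\tau-1$.
\end{itemize}
By \eqref{eq:speedup}, test \eqref{S} fails at all steps before $\tau$, and by Lemma \ref{lem:basic}(iii) so do the other two. At step $\tau$, by \eqref{eq:hit}, both $f(x_\tau)-f(x_{\tau-1})$ and $\ip{\nabla f(y_{\tau-1})}{x_\tau-x_{\tau-1}}$ are at least
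\[
\mu^2A_i^2\Big(\tfrac12(\tfrac\delta4-1)^2-\tfrac12-N\delta\Big),
\]
which is positive for $\delta\ge40$. So all three tests hold, and the claim follows.

\step{The error}
Since $K\le I\tau$, the last coordinate of $x_K$ is at least $\alpha_{I+1}\varpi^I$. Thus
\[
f(x_K)-\fs\ge\tfrac{\mu N}2\,\alpha_I^2\varpi^{2I}\ge\tfrac{\mu N}2\,e^{-65I/\delta},\qquad\frac I\delta\le\frac{5K}{\tau^2}+\frac5\tau .
\]
We also have $f(x_0)-\fs\le f(x_0)=\mu N/2$. Finally $\norm{x_0-\xs}^2\le N$, because each coordinate of $\xs$ lies between $0$ and the corresponding coordinate of $x_0$.
\end{proof}

\subsection{Logarithmic spiral trajectory}

\begin{proof}[Proof of Theorem \ref{thm:spiral}]
Identify $\R^2$ with $\mathbb C$. Let $\omega=\arcsin\sqrt\mu$, $\nu^2=\mu/q$ and $k_*=\lceil\mu^{-1/2}\rceil$. For the function $\frac\mu2|x|^2$, the iteration without restart is
\begin{equation}\label{eq:lin}
x_{k+1}=q\big((1+a_k)x_k-a_kx_{k-1}\big),\qquad k\ge2 .
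\end{equation}
For a solution without zeros, the numbers $\sigma_k=x_{k-1}/x_k-1$ satisfy
\begin{equation}\label{eq:sigma}
a_k\sigma_k=1-\frac{1+\nu^2}{1+\sigma_{k+1}} .
\end{equation}
We first find a solution with $\Rea\sigma_k>0$ for all $k\ge2$, and then a function that generates it.

\step{Late steps}
Let $r_k=(1+a_{k-1})/2$ and $1+V_k=a_k/(r_kr_{k+1})$ for $k\geq 2$. Lemma \ref{lem:par}(iii) gives
\[
k(1-r_k)\to\tfrac32,\qquad k^2V_k=k^2\,\frac{(1+a_k)(a_k-a_{k-1})-(1-a_k)^2}{4r_kr_{k+1}}\to-\tfrac34 .
\]
In terms of $U_k=\cos(\omega)\,r_k\,x_{k-1}/x_k$, equation \eqref{eq:lin} reads
\begin{equation}\label{eq:U}
U_k=\frac{2\cos\omega-1/U_{k+1}}{1+V_k}.
\end{equation}
Equip the upper half-plane with the hyperbolic metric $|dU|/\operatorname{Im}U$. The map $U\mapsto2\cos\omega-1/U$ is an isometry that fixes $e^{i\omega}$. Division by $1+V_k$ is an isometry that moves $e^{i\omega}$ by at most $|\log(1+V_k)|/\sin\omega$. Solve \eqref{eq:U} backwards from $U_K=e^{i\omega}$, and let $K\to\infty$ along a diagonal subsequence. By the triangle inequality, we obtain a solution such that each $U_k$ is within hyperbolic distance
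\[
\varrho_k=\frac1{\sin\omega}\sum_{l\ge k}|\log(1+V_l)|
\]
of $e^{i\omega}$. It defines $(x_k)_{k\ge1}$ up to a non-zero complex factor.

The hyperbolic ball above is a Euclidean disc of radius $\sin\omega\sinh\varrho_k$ whose center has real part $\cos\omega$. Hence
\[
r_k\Rea\sigma_k\ge1-r_k-\tan\omega\sinh\varrho_k .
\]
For small $\mu$ and all $k\ge k_*$ we have $\varrho_k\le0.76/(k\sin\omega)\le0.76$, so that $\sinh\varrho_k\le1.1\varrho_k$. It follows that
\begin{equation}\label{eq:late}
\Rea\sigma_k\ge0.6/k\qquad\text{for }k\ge k_* .
\end{equation}
Since $\varrho_k\to0$, we also have $x_k/x_{k-1}\to\cos(\omega)e^{-i\omega}$.

\step{Early steps}
Let $(J_k)$ be the real solution of \eqref{eq:lin} with $J_1=1$ and $J_2=q$, and let $\sigma_k^J=J_{k-1}/J_k-1$. It satisfies $J_k-J_{k+1}=a_k(J_{k-1}-J_k)+\nu^2J_{k+1}$. We have $\nu^2k_*^2\to1$ as $\mu\to0$, while $\delta_k\sim k/4$ and $u_k\sim k^2/8$. So for small $\mu$ and $2\le k\le k_*$, induction gives
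\[
0<J_{k-1}-J_k\le\nu^2\delta_k,\qquad J_k\ge1-\nu^2u_k\ge0.87 .
\]
In particular $\sigma_k^J>0$ in this range, and $\sigma_{k_*}^J\le0.3/k_*$. By \eqref{eq:late},
\begin{equation}\label{eq:gap}
\Rea\sigma_{k_*}-\sigma_{k_*}^J\ge0.3/k_* .
\end{equation}
If $\Rea\sigma_{k+1}\ge\sigma_{k+1}^J>0$, then $\Rea\frac1{1+\sigma_{k+1}}\le\frac1{1+\sigma_{k+1}^J}$, and \eqref{eq:sigma} gives $\Rea\sigma_k\ge\sigma_k^J$. By backward induction, $\Rea\sigma_k>0$ for all $k\ge2$. In particular $|x_k|$ is decreasing.

\step{The first iterates}
The Wronskian $\Lambda_k=J_kx_{k-1}-J_{k-1}x_k$ satisfies $\Lambda_{k+1}=qa_k\Lambda_k$. At $k_*$ it equals $J_{k_*}x_{k_*}(\sigma_{k_*}-\sigma_{k_*}^J)\ne0$. We fix the free complex factor by requiring
\[
\Lambda_2=qx_1-x_2=1 .
\]
Then all $\Lambda_k$ are positive. Since $t_{k+1}\le t_k+1$, we have $a_k\le t_k^2/t_{k+1}^2$, and so $\Lambda_{k_*}\le Ck_*^{-2}$. By \eqref{eq:gap}, the number $\zeta=x_{k_*}/J_{k_*}$ satisfies $|\zeta|\le C/k_*$. Telescoping gives, for $k\le k_*$,
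\[
x_k=J_k(\zeta+B_k),\qquad B_k=\sum_{l=k+1}^{k_*}\frac{\Lambda_l}{J_lJ_{l-1}}\ge0 .
\]
Using $J_3\le J_2\le1$, we get for small $\mu$
\begin{equation}\label{eq:first}
\Rea x_2-|x_3|\ge J_2(B_2-B_3)-2|\zeta|\ge qa_2-2|\zeta|>0 .
\end{equation}

\step{The function}
Let $\beta=|x_3|/q$. By \eqref{eq:first}, $\Rea x_1=(1+\Rea x_2)/q>1/q+\beta$. Hence $\alpha=1/(\Rea x_1-\beta)$ lies in $]0,q[$. Define
\[
f(x)=\tfrac\mu2|x|^2+\tfrac\alpha2\max\{\Rea x-\beta,0\}^2 .
\]
This function is $\mu$-strongly convex, its gradient is $(\mu+\alpha)$-Lipschitz with $\mu+\alpha<1$, and $\fs=f(0)=0$. The map $T=\mathrm{Id}-\nabla f$ is therefore a bijection, and we let $x_0=T^{-1}(x_1)$.

We have $T(x_1)=qx_1-1=x_2$. For $k\ge2$, the point $y_k=x_{k+1}/q$ satisfies $|y_k|\le\beta$, so $T(y_k)=x_{k+1}$. Thus $(x_k)$ is the sequence generated without restart.

No test holds at steps $1$ and $2$. For $k\ge3$ we have $f(x_k)=\frac\mu2|x_k|^2<f(x_{k-1})$ and
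\[
\ip{\nabla f(y_{k-1})}{x_k-x_{k-1}}=-\nu^2|x_k|^2\Rea\sigma_k<0 .
\]
So neither \eqref{F} nor \eqref{G} ever holds, and $f(x_{k+1})/f(x_k)\to\cos^2\omega=1-\mu$.
\end{proof}

\section{Proofs of Section \ref{sec:acc}}

\subsection{Counting the iterations}

\begin{proof}[Proof of Proposition \ref{prop:count}]
Let $S_j=\sum_{i<j}s_i$. Since $\tau_j\le\sqrt{10s_j}$, it suffices to bound $T=\sum_j\sqrt{s_j}$.

\step{A weighted sum over horizons}
We construct finitely supported non-negative measures $w_j$ on $]0,\infty[$, starting from $w_0=0$, and put
\[
\mathcal U_j=\Delta(x^j)+\int\Psi(x^j,l)\,dw_j(l),\qquad\gamma_j(u)=u+\int\min\{u,l\}\,dw_j(l).
\]
The function $\gamma_j$ is concave, increasing and piecewise linear, with $\gamma_j(0)=0$. Fix $j$ and write $s=s_j$ and $\gamma=\gamma_j$. Let $\gamma'_\pm$ be its one-sided derivatives.

Let $\lambda$ be the smallest number in $[2s,3s]$ for which
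\[
\theta:=\frac{\lambda\gamma'_+(\lambda)}{\gamma(\lambda)}\le\vartheta:=\vartheta(\eta),\qquad\text{where }\eta=\frac\lambda s-1 .
\]
It exists, since the left side is right-continuous and at most $1=\vartheta(2)$. As $\vartheta(1)=0$, we have $\lambda>2s$, and minimality gives $\lambda\gamma'_-(\lambda)\ge\vartheta\gamma(\lambda)$. By concavity,
\begin{equation}\label{eq:tangent}
\gamma(u)\le\gamma(\lambda)\big(1-\vartheta+\vartheta u/\lambda\big)\qquad\text{for }0\le u\le\lambda .
\end{equation}
Put $n_j=\gamma(\lambda)/\lambda$. Then
\[
1+w_j(]\lambda,\infty[)=\theta n_j,\qquad\int_{]0,\lambda]}l\,dw_j(l)=(1-\theta)n_j\lambda .
\]
Define $w_{j+1}$ by shifting the restriction of $w_j$ to $]\lambda,\infty[$ to the left by $s$, and adding the mass $n_j(\frac\lambda{\lambda-s}-\theta)$ at $\lambda-s$. Direct substitution gives
\begin{equation}\label{eq:gamma}
\gamma_{j+1}(u)=\begin{cases}\gamma(\lambda)\,u/(\lambda-s),&u\le\lambda-s,\\\gamma(u+s),&u\ge\lambda-s.\end{cases}
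\end{equation}

Let $P$ be the quantity of Section \ref{sec:cycle} for cycle $j$. Apply Lemma \ref{lem:psi}(i) to the horizons $l\le\lambda$ and Lemma \ref{lem:psi}(iii) to those above $\lambda$. Using also $\Delta(x^j)\ge\Delta(x^{j+1})+P$, we get
\[
\mathcal U_j\ge\Delta(x^{j+1})+\int_{]\lambda,\infty[}\Psi(x^{j+1},l-s)\,dw_j(l)+n_j\big((1-\theta)\Psi(x^j,\lambda)+\theta P\big).
\]
Theorem \ref{thm:cycle} now yields $\mathcal U_j\ge\mathcal U_{j+1}+c\Gamma n_j\sqrt{s_j}$. Since $\mathcal U_0=\Delta(x^0)$ and $\mathcal U_J\ge0$,
\begin{equation}\label{eq:A}
\sum_jn_j\sqrt{s_j}\le C\Delta(x^0)/\Gamma .
\end{equation}

\step{A potential for the weights}
We next show that the numbers $n_j$ cannot often be small. Let
\[
\mathcal V_j=\int_0^{3S-S_j}\gamma_j(u)^{-1/2}\,du ,\qquad\text{so that }\mathcal V_0=2\sqrt{3S}.
\]
Since $\lambda\le3s\le3S-S_j$, equation \eqref{eq:gamma} gives
\begin{equation}\label{eq:V}
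\mathcal V_j-\mathcal V_{j+1}=\int_0^\lambda\gamma(u)^{-1/2}\,du-\frac{2\eta s}{\sqrt{\gamma(\lambda)}} .
\end{equation}
Let $\psi=\sqrt{1-\vartheta}$, so that $\eta^2\psi^2=(1-\vartheta)/(1-\frac34\vartheta)\le1-\frac14\vartheta$. By \eqref{eq:tangent}, the integral in \eqref{eq:V} is at least $2\lambda/((1+\psi)\sqrt{\gamma(\lambda)})$. Hence
\begin{equation}\label{eq:V1}
\frac{\sqrt{\gamma(\lambda)}}s(\mathcal V_j-\mathcal V_{j+1})\ge\frac{2(1-\eta\psi)}{1+\psi}\ge\frac{1-\eta^2\psi^2}2\ge\frac\vartheta8 .
\end{equation}
In particular $\mathcal V_j$ is non-increasing.

\step{Regular cycles}
Let $M=576$. We say that $j$ \emph{follows} $i$ if $i<j\le J$ and $S_j-S_{i+1}\le s_i/2$. We call $j<J$ \emph{regular} if it follows some $i$ with $s_i/M\le s_j\le Ms_i$. We claim that
\begin{equation}\label{eq:V2}
\mathcal V_j-\mathcal V_{j+1}\ge c\sqrt{s_j/n_j}\qquad\text{for regular }j .
\end{equation}
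Define $\hat\gamma_l(t)=\gamma_l(t-S_l)$ for $t\ge S_l$. By \eqref{eq:gamma} and concavity, $\hat\gamma_{l+1}\le\hat\gamma_l$ on $[S_{l+1},\infty[$, with equality beyond $S_{l+1}+2s_l$. For $i<l<j$ we have $S_{l+1}+2s_l\le S_j+s_i$. Moreover, $\gamma_{i+1}$ is linear on $[0,s_i]$. Therefore
\[
\gamma_j(\tfrac14s_i)\le\gamma_{i+1}(\tfrac34s_i)=\tfrac34\gamma_{i+1}(s_i)\le\tfrac34\hat\gamma_{i+1}(S_j+s_i)=\tfrac34\gamma_j(s_i).
\]
Return to the notation for cycle $j$, and note that $\gamma(\lambda)\le3n_js$. If $\vartheta\ge\frac1{100M}$, then \eqref{eq:V2} follows from \eqref{eq:V1}.

Otherwise $\theta<\frac1{100M}$, and concavity gives $\gamma(s_i)\le\gamma(\lambda)(1+\theta Ms/\lambda)\le1.005\gamma(\lambda)$. So $\gamma(u)\le0.76\gamma(\lambda)$ for $u\le\frac s{4M}$, and $\gamma(u)^{-1/2}\ge1.14\gamma(\lambda)^{-1/2}$ there. Also $\eta=(1-\frac34\vartheta)^{-1/2}\le1+\vartheta$. Then \eqref{eq:V} gives
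\[
\frac{\sqrt{\gamma(\lambda)}}s(\mathcal V_j-\mathcal V_{j+1})\ge1-\eta+\frac{0.14}{4M}\ge\frac1{40M},
\]
which proves \eqref{eq:V2}.

By H\"older's inequality, \eqref{eq:A} and \eqref{eq:V2},
\begin{equation}\label{eq:reg}
T_{\rm reg}:=\sum_{j\text{ regular}}\sqrt{s_j}\le\Big(\sum_jn_j\sqrt{s_j}\Big)^{1/3}\Big(\sum_{j\text{ regular}}\sqrt{s_j/n_j}\Big)^{2/3}\le C\Big(\frac{\Delta(x^0)S}\Gamma\Big)^{1/3}.
\end{equation}

\step{The other cycles}
If $j$ follows both $i'$ and $i$, where $i'<i$, then $s_{i'}\ge2(S_j-S_{i'+1})\ge2s_i$. So, summing over the indices $i$ followed by a fixed $j$, we have for every $A>0$
\[
\sum_{s_i\le A}\sqrt{s_i}\le4\sqrt A,\qquad\sum_{s_i\ge A}\frac1{\sqrt{s_i}}\le\frac4{\sqrt A}.
\]
Every $i<J$ belongs to one of four classes, whose contributions to $T$ we bound in turn.
\begin{itemize}
\item $J$ follows $i$. These contribute at most $4\sqrt S$.
\item Some $j<J$ with $s_j>Ms_i$ follows $i$. These contribute at most $4T/\sqrt M$.
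\item Some $j<J$ with $s_i/M\le s_j\le Ms_i$ follows $i$. Then $j$ is regular, and these contribute at most $4\sqrt M\,T_{\rm reg}$.
\item $J$ does not follow $i$, and all $j$ that follow $i$ have $s_j<s_i/M$. These $s_j$ sum to at least $s_i/2$, so $\sqrt{s_i}\le2\sum_js_j/\sqrt{s_i}$. Exchanging the sums, this class contributes at most $8T/\sqrt M$.
\end{itemize}
As $\sqrt M=24$, we get $T\le8\sqrt S+192\,T_{\rm reg}$. Together with \eqref{eq:reg}, this proves the proposition.
\end{proof}

\subsection{Convergence rates}

\begin{lemma}\label{lem:phase}
In the notation of Proposition \ref{prop:count}, consider $J$ consecutive cycles with $\frac45\varepsilon<\Delta(x^j)\le\varepsilon$ for $0\le j\le J$ and $\dist(x^0,\Argmin f)\le D$. Then $\sum_j\tau_j\le C(D^2/\varepsilon)^{2/3}$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basic}(ii), every $x^j$ is within distance $D$ of $\Argmin f$. For $m\le2s_j$, inequality \eqref{eq:desc} gives $\Psi(x^{j+1},m)\le\frac25\varepsilon$. Hence, by Lemma \ref{lem:psi}(ii),
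\[
\norm{p(x^{j+1},m)}^2\ge\Gamma:=\frac{4\varepsilon^2}{25D^2}.
\]
The same two results give $\Delta(x^j)-\Delta(x^{j+1})\ge s_j\Gamma/2$, so that $S\le\frac52D^2/\varepsilon$. If $J\ge1$, then $S\ge3$ and therefore $D^2/\varepsilon\ge1$. The claim now follows from Proposition \ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
Let $R=\dist(x_0,\Argmin f)$, and suppose that $g=\Delta(x_k)>0$. By Lemma \ref{lem:basic}, all iterates are within distance $R$ of $\Argmin f$. The values of $\Delta$ at the restart points before step $k$ are non-increasing and lie in $[g,R^2]$, and $g\le R^2$.

Let $\varepsilon_l=(4/5)^lR^2$ for $l\ge0$. Put a cycle completed before step $k$ in group $l$ if its final value of $\Delta$ lies in $]\frac45\varepsilon_l,\varepsilon_l]$. Each group consists of consecutive cycles. Its first cycle has at most $CR/\sqrt{\varepsilon_l}$ steps, by Lemma \ref{lem:basic}(ii). The others have at most $C(R^2/\varepsilon_l)^{2/3}$ steps in total, by Lemma \ref{lem:phase}. The cycle that contains step $k$ has made at most $CR/\sqrt g$ steps by then.

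Summing over the groups with $\varepsilon_l\ge g$ gives $k\le C(R^2/g)^{2/3}$. Since $f(x_k)-\fs\le g$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strong}]
We use throughout that $\Delta(x)\ge\frac\mu2\norm{x-\xs}^2$.

\step{Length of a cycle under the speed test}
Consider one cycle, and let $D=\norm{x_1-\xs}$. If $D=0$, all later iterates equal $\xs$, so suppose that $D>0$. Since $x_2=\prox_\varphi(x_1)$, we have $\norm{d_2}\le D$ and $2\Delta(x_2)+\norm{x_2-\xs}^2\le D^2$. Thus $H_2\le2t_2^2D^2\le6D^2$. For $k\ge2$, Lemma \ref{lem:basic}(ii) then gives
\[
\norm{x_k-\xs}^2\le\frac{24\kappa D^2}{k^2},\qquad\norm{d_k}=\frac{\norm{z_k-x_{k-1}}}{t_k}\le\frac{10D}k .
\]
Let $k_1=\lceil10\sqrt\kappa\rceil$, and suppose that \eqref{S} fails up to a step $k\ge k_1$. Then $\norm{x_{k_1}-x_1}\ge D/2$ and $\norm{d_2}\le\dots\le\norm{d_k}$. So $\norm{d_k}\ge D/(2k_1)$, which forces $k\le20k_1$. Hence the cycle has at most $C\sqrt\kappa$ steps.

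\step{Proof of (i)}
Suppose that $g=\Delta(x_k)>0$. By Lemma \ref{lem:basic}(i), the values of $\Delta$ after the start are at most $E_1=f(x_0)-\fs$. Group the cycles as in the proof of Theorem \ref{thm:convex}, now with $\varepsilon_l=(4/5)^lE_1$.

The first cycle of each group, and the cycle that contains step $k$, have at most $C\sqrt\kappa$ steps. The other cycles of group $l$ have at most $C\kappa^{2/3}$ steps in total, by Lemma \ref{lem:phase} with $D^2=2\kappa\varepsilon_l$. Thus $k\le C\kappa^{2/3}(1+\log(E_1/g))$, which is (i).

\step{Proof of (ii)}
In the notation of Lemma \ref{lem:basic}(i), let
\[
Z=(1-a^2)\norm{d_{k-1}}^2+\norm{G_k}^2,\qquad I_k=\ip{d_k}{x_k-\xs}.
\]
We have $\norm{G_k}\ge\mu\norm{y_{k-1}-\xs}\ge\mu\norm{x_k-\xs}$. It follows that $\mu\norm{x_k-\xs}\le\sqrt Z$ and $\mu\Delta(x_k)\le Z$. Also $\norm{d_k-d_{k-1}}^2\le2Z$. Therefore
\[
\mu(I_k-I_{k-1})=\mu\ip{d_k-d_{k-1}}{x_k-\xs}-\mu\ip{d_{k-1}}{d_k}\le\tfrac52Z-\tfrac\mu2\norm{d_k}^2 .
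\]
Since $E_k\le E_{k-1}-Z/2$, the quantity $\mathcal L_k=E_k+\frac\mu{10}I_k$ satisfies
\[
\mathcal L_k-\mathcal L_{k-1}\le-\tfrac14Z-\tfrac\mu{20}\norm{d_k}^2\le-\tfrac\mu{10}E_k .
\]
Finally $\mu|I_k|\le E_k$, so that $0.9E_k\le\mathcal L_k\le1.1E_k$. Hence $(1+\frac\mu{11})\mathcal L_k\le\mathcal L_{k-1}$, and (ii) follows.
\end{proof}

\end{document}
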